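\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\hg}{\widehat g}

\title{Distributed Nonparametric Classification\\ with Limited Bits and Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local classifiers can be trained on data that are split over many machines, and several such schemes match the regret of an oracle that holds all the data. We ask how much communication any scheme needs for this. We determine the minimax regret over all protocols, up to logarithmic factors, for every number of machines $s$, total sample size $N$, bit budget and number of rounds. The result holds for H\"older smoothness $\beta$ and margin exponent $\alpha$ with $\alpha\beta<d$, when $\beta\le1$ or $\alpha=1$. The oracle rate is attainable with any number of machines, at a cost polynomially below that of estimating the regression function. For $\beta\le1$, one round needs $s^{\alpha\beta/(2\beta+d)}$ times as many bits as unlimited interaction. If $s$ grows polynomially in $N$, no fixed number of rounds closes this gap, and the number of rounds needed is of order $\log\log N$. For $\beta=2$ and $\alpha=1$, two rounds are always optimal, and one round suffices for the oracle rate at the optimal cost exactly when $s$ is at most of order $\sqrt N$. The lower bound is proved by eliminating rounds along a random self-similar regression function.
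\end{abstract}

\section{Introduction}
Training data for a classifier are often held by many parties that cannot pool them. Suppose that $N=sn$ observations in dimension $d$ are spread evenly over $s$ machines. \citet{DQC18} studied the distributed nearest neighbor (DNN) classifier, in which each machine answers a query from its own data and the answers are put to a vote. They showed that a majority vote loses only the factor $(\pi/2)^{4/(d+4)}$ in regret against an oracle that holds all the data, and that a weighted vote loses nothing. Under their conditions, the two rules allow up to $N^{2/(d+4)}$ and $N^{4/(d+4)}$ machines. Later work covers H\"older and margin conditions \citep{QDC19}, a data-driven number of neighbors \citep{LXS21} and a fixed number of neighbors \citep{RK22}. Earlier, \citet{PKP06} proved consistency with one observation and one bit per machine.

These results concern particular procedures, which contact all $s$ machines again for every new query. They do not say what splitting the data must cost, whatever the procedure. For nonparametric regression, the minimax risk under a bit budget is known \citep{ZL18,SZ20,CW22,ZS22,YGH25}. Classification should be cheaper, because only the region near the decision boundary has to be learned accurately. But that region is unknown, and one machine can locate it only roughly. To our knowledge, the minimax regret of nonparametric classification under a margin condition and a bit budget has not been determined for any number of rounds.

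In this article we determine it, up to logarithmic factors, for all $n$ and $s$, all budgets $T$ and all numbers of rounds $r$. With smoothness $\beta$ and margin exponent $\alpha$ it is
\[
\max\big\{\delta_r,\;N^{-\beta/(2\beta+d)}\big\}^{1+\alpha},
\]
where $\delta_r$ is the $r$-th term of the explicit recursion \eqref{eq:rec}. The recursion starts from the accuracy that one machine reaches alone.

Our main contribution is the lower bound. It applies to all randomized protocols with $r$ rounds, and it holds even if every covariate is public. The upper bound is attained by a protocol in which machines report only on cells whose label is still in doubt. Together the two bounds give the number of bits at which distribution stops costing accuracy, and they show that this number depends polynomially on interaction.

Several ingredients come from other problems. Eliminating cells over a sequence of scales is standard in active learning \citep{M12,LCK17}. Recursions that converge in $\log\log N$ steps arise in batched bandits \citep{PRCS16}, and \citet{JM24} obtained one under H\"older and margin conditions. In those problems the learner chooses which outcomes to see. Here a machine sees all its labels before it decides what to send. Our information inequalities build on the direct sum and strong data processing methods of \citet{ZDJW13}, \citet{GMN14} and \citet{BGMNW16}. Round elimination goes back to \citet{MNSW98}, and \citet{TZZ19} used it for collaborative bandits. Benefits of interaction in other learning and estimation problems were shown by \citet{DPSV12}, \citet{DF20}, \citet{L21} and \citet{ACST22}.

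Section~\ref{sec:pre} defines the model and the rate. Section~\ref{sec:up} presents the protocol and Section~\ref{sec:low} the lower bound. Section~\ref{sec:cmp} computes the cost of matching the oracle, and Section~\ref{sec:dis} states what remains open. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}
Let $(X,Y)\in[0,1]^d\times\{0,1\}$ have law $P$, and let $\bar P$ be the law of $X$. Put $\eta(x)=\PP(Y=1\mid X=x)$ and $g=2\eta-1$. The Bayes classifier is $\phi^*=\ind{g\ge0}$. The excess misclassification probability of a trained classifier $\widehat\phi$ is
\[
{\rm Regret}(\widehat\phi)=\E\int|g|\,\ind{\widehat\phi\ne\phi^*}\,d\bar P .
\]
We work with the class $\mathcal P$ given by (A1)--(A4) in Appendix~\ref{app:ass}. In brief, $g$ is $\beta$-H\"older, $\bar P(|g|\le t)\le Lt^\alpha$, and $\bar P$ has a bounded density and enough mass near each point of its support. We assume $\alpha\beta<d$, and either $\beta\le1$ or $\alpha=1$. The first case is the usual one for nearest neighbor rates. The second includes $\beta=2$, the regime of \citet{DQC18}, when $d\ge3$.

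\begin{defi}\label{def:prot}
(Protocol) Each of $s$ machines holds $n$ independent draws from $P$. In a round, the machines simultaneously send binary strings, possibly empty, to a center. A string may depend on the sender's data, on private and shared randomness, and on all messages of earlier rounds. The messages and the shared randomness determine when the protocol stops and which classifier the center outputs. The cost is the number of bits sent plus the number of rounds. A $(T,r)$-protocol has at most $r$ rounds and expected cost at most $T$ under every $P\in\mathcal P$.
\end{defi}

We allow $r=\infty$, which is unrestricted interaction. The charge for rounds prevents silence from serving as a free clock. Evaluating a DNN classifier on a fixed grid of queries, with answers of finite precision, is a one-round protocol. Define
\[
\mathcal R(n,s,T,r)=\inf_{(T,r)\text{-protocols}}\ \sup_{P\in\mathcal P}{\rm Regret}(\widehat\phi).
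\]

To describe the rate, put
\[
\kappa=\frac d\beta,\qquad \ba=\frac{\alpha}{\beta\vee1},\qquad
\delta_0=n^{-1/(2+\kappa)},\qquad \delta_*=N^{-1/(2+\kappa)} .
\]
Here $\delta_0$ and $\delta_*$ are the accuracies with which one machine and the oracle can estimate $g$. The familiar oracle regret is $\delta_*^{1+\alpha}$ \citep{AT07}. For $0<\delta\le1$ let
\begin{equation}\label{eq:F}
F(\delta)=\min\{\delta^{-\kappa},n\}\cdot\max\{1,\delta^{-2-\kappa}/n\}.
\end{equation}
This counts the summaries needed to learn $g$ to accuracy $\delta$ everywhere. The first factor is the number of cubes of side $\delta^{1/\beta}$ in which a machine has data. The second is the number of machines that together supply $\delta^{-2}$ labels per cube.

For $T\ge1$, define $\delta_\infty$ and $\delta_1,\delta_2,\ldots$ by
\begin{equation}\label{eq:rec}
\delta_\infty^{\ba}F(\delta_\infty)=T,\qquad
\delta_k=\min\big\{\delta\in[\delta_\infty,1]:\ \delta_{k-1}^{\alpha}F(\delta)\le T\big\}.
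\end{equation}
The idea is that once accuracy $\delta_{k-1}$ has been reached, only a fraction $\delta_{k-1}^\alpha$ of the cubes must be visited again. A fraction $\delta^{\ba}$ can never be avoided. Explicitly,
\[
\delta_\infty=
\begin{cases}
T^{-1/(\kappa-\ba)},& T\le n^{(\kappa-\ba)/(2+\kappa)},\\
(nT)^{-1/(2+2\kappa-\ba)},& n^{(\kappa-\ba)/(2+\kappa)}\le T\le n^{(2+\kappa-\ba)/\kappa},\\
T^{-1/(2+\kappa-\ba)},& T\ge n^{(2+\kappa-\ba)/\kappa}.
\end{cases}
\]
Throughout, $\lambda=\log N$. Constants $c,C,C_1,\ldots,N_0$ depend only on $(d,\alpha,\beta,L)$.

\section{Distributed Classifier via Elimination}\label{sec:up}
At scale $i\ge0$, partition $[0,1]^d$ into cubes of side $h_i=2^{-i}$, and put $a_i=h_i^\beta$. For a cube $Q$, let $Q^*$ be the concentric cube of side $3h_i$, intersected with $[0,1]^d$. The \emph{local fit} on $Q$ is the least squares polynomial of degree $\lceil\beta\rceil-1$ for the responses $2Y-1$ in $Q^*$. For $\beta\le1$ it is the average vote of the nearby observations. It is computed from the sums
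\begin{equation}\label{eq:sums}
\sum_{X_l\in Q^*}U(X_l)U(X_l)^\top\qquad\text{and}\qquad\sum_{X_l\in Q^*}U(X_l)(2Y_l-1),
\end{equation}
where $U(x)$ lists the monomials in $(x-x_Q)/h_i$ and $x_Q$ is the center of $Q$. The fit is set to zero if the matrix is singular.

Let $C_1,C_2\ge1$ be the constants of Lemma~\ref{lem:fit}. Let $\Lambda=\lambda^A$, where $A$ and $C_3$ below are large constants. The protocol uses three further objects.
\begin{itemize}
\item Each machine has a \emph{pilot}. It consists of the machine's own local fits at the finest scale with $C_1\lambda a_i^{-2-\kappa}\le n$, and is zero if there is no such scale.
\item Each cube $Q$ of scale $i$ has a \emph{panel} of $s_i=\lceil C_1\lambda a_i^{-2-\kappa}/n\rceil$ machines, drawn uniformly with shared randomness.
\item Round $k$ treats the scales $i_{k-1}<i\le i_k$. Here $i_0=-1$, and $i_k$ is the largest $i$ with $a_i\ge\Lambda(\delta_k\vee\delta_*)$, or $-1$ if there is none. Its tolerance is $b_{k-1}=2^\beta C_2\Lambda\delta_{k-1}$.
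\end{itemize}

\begin{algorithm}[ht]
\caption{Distributed classification via elimination}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\hg\equiv0$ and call every point of $[0,1]^d$ undecided.
\FOR{$k=1$ to $r$}
\STATE Each machine takes as its guide $G$ its pilot if $k=1$, and the current $\hg$ if $k>1$.
\STATE For each scale $i$ of this round and each cube $Q$ of that scale, a machine on the panel of $Q$ reports if it holds a point $X\in Q^*$ with $|G(X)|\le b_{k-1}+C_3h_i^{\beta\wedge1}$. The report names $Q$ and gives the machine's sums \eqref{eq:sums}, rounded to multiples of $1/N$.
\STATE The center takes the scales of this round in increasing order. At scale $i$ it adds up the reports on each cube and sets $\hg(x)$ to the resulting fit at every undecided $x$. It declares $x$ decided if $|\hg(x)|>3C_2a_i$.
\ENDFOR
\RETURN $\widehat\phi=\ind{\hg\ge0}$.
\end{algorithmic}
\end{algorithm}

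\begin{theorem}\label{thm:up}
(Regret of the Elimination Classifier) Assume (A1)--(A4). For all $n,s\ge1$ with $N\ge N_0$, all $T\ge1$ and all $1\le r\le\infty$,
\[
\mathcal R(n,s,T,r)\le(\log N)^{C}\,(\delta_r\vee\delta_*)^{1+\alpha}.
\]
Whenever the right side is below one, Algorithm~\ref{alg} attains this bound with at most $\min\{r,C\log\log N\}$ rounds.
\end{theorem}

\begin{remark}
The theorem places no restriction on $s$, and it allows one observation per machine. The algorithm treats the machines symmetrically, so each sends at most $T/s$ bits on average. The center can afterwards answer any number of queries on its own.
\end{remark}

\section{Lower Bound via Round Elimination}\label{sec:low}
No protocol improves on Algorithm~\ref{alg} by more than logarithmic factors.

\begin{theorem}\label{thm:low}
(Minimax Lower Bound) Assume (A1)--(A4). For all $n,s\ge1$ with $N\ge N_0$, all $T\ge1$ and all $1\le r\le\infty$,
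\[
\mathcal R(n,s,T,r)\ge(\log N)^{-C}\,(\delta_r\vee\delta_*)^{1+\alpha}.
\]
This remains true if all $N$ covariates are revealed in advance to the center and to every machine.
\end{theorem}

The constant $C$ does not depend on $r$. The theorem also covers protocols with a fixed budget of $B$ bits per machine and no empty rounds, for which $T\le2sB$.

\begin{remark}
One family of distributions has to defeat all $r$ rounds, although the machines jointly hold enough data to locate the boundary. We use a function $g$ that falls toward zero in steps, on a random nested family of cubes. Follow one chain of these cubes. We show by induction that the first $k$ rounds reveal almost nothing about the inside of the cube on which $g$ has size about $\delta_k$. A machine that speaks in round $k+1$ therefore cannot tell which subcubes matter, and must spread its bits over all of them.

Two devices make this precise. A stopping rule compares the true transcript with one in which the inside of the cube has been redrawn. A change of measure, applied one scale at a time, then shows that the machine's own labels do not help it to aim.
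\end{remark}

\section{Asymptotic Comparison with the Oracle}\label{sec:cmp}
Let $T_r^*$ be the least $T\ge1$ for which $\delta_r\le\delta_*$. By Theorem~\ref{thm:up}, this budget gives the oracle regret in $r$ rounds, up to logarithmic factors. By Theorem~\ref{thm:low} and Lemma~\ref{lem:rec}(iv), a budget $T_r^*/t\ge1$ with $t\ge1$ forces a regret of at least
\begin{equation}\label{eq:sharp}
(\log N)^{-C}\,t^{(1+\alpha)/(2+2\kappa)}\,\delta_*^{1+\alpha}.
\end{equation}
So $T_r^*$ is the price of matching the oracle. It is useful to compare it with
\[
F(\delta_*)=\min\{sN^{d/(2\beta+d)},N\}.
\]
For $d=1$ and Sobolev balls, this is the price of estimating $\eta$ itself at the oracle rate, up to logarithmic factors, even for sequential protocols \citep{YGH25}.

\begin{corollary}\label{cor:1}
(Price of the Oracle Rate for $\beta\le1$) Let $\beta\le1$ and $\alpha\beta<d$. Then
\[
T_\infty^*=N^{-\alpha\beta/(2\beta+d)}F(\delta_*),\qquad
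T_r^*=s^{\theta_r}\,T_\infty^*,\qquad
\theta_r=\frac{\alpha\beta/(2\beta+d)}{1+u+\cdots+u^{r-1}},
\]
for some $u$ between $(2\beta+d)/(\alpha\beta)$ and $(2\beta+2d)/(\alpha\beta)$. One may take the upper value if $s\le N^{2\beta/(2\beta+d)}$, and the lower value if $n=1$.
\end{corollary}

In particular $T_1^*=n^{-\alpha\beta/(2\beta+d)}F(\delta_*)$. With one round, the saving from the margin condition is set by the local sample size. With interaction it is set by the total sample size. For example, if $d=4$, $\beta=1$, $\alpha=3$ and $n=1$, the prices for $r=1,2,3,\ldots$ are $N,N^{2/3},N^{4/7},\ldots$, and they decrease to $N^{1/2}$.

Suppose that $s\ge N^\epsilon$ for a fixed $\epsilon>0$. If $r$ is at most a small multiple of $\log\log N$, then $s^{\theta_r}$ exceeds every power of $\log N$. If $r$ is at least a large multiple, then $s^{\theta_r}\le2$. By \eqref{eq:sharp}, the number of rounds needed to be optimal in both regret and bits, up to logarithmic factors, is therefore of order $\log\log N$.

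The behavior is different in the smoother regime of \citet{DQC18}, where the oracle regret is $N^{-4/(d+4)}$.

\begin{corollary}\label{cor:2}
(Price of the Oracle Rate for $\beta=2$) Let $\beta=2$, $\alpha=1$ and $d\ge3$. Then $\delta_2=\delta_\infty$ for every budget. Moreover,
\[
T_2^*=T_\infty^*=\min\big\{sN^{(d-1)/(d+4)},\,N^{(d+3)/(d+4)}\big\},\qquad
T_1^*=T_2^*\max\big\{1,(s^2/N)^{1/(d+4)}\big\}.
\]
\end{corollary}

Thus the accuracy of the oracle can be kept with any number of machines. What changes at $s=\sqrt N$ is that a second round starts to save bits.

\section{Discussions}\label{sec:dis}
The bounds match up to powers of $\log N$, which we have not tried to optimize. The protocol is given $\alpha$, $\beta$ and $L$, and the cost of adapting to them is open. We have not treated $\beta>1$ with $\alpha\ne1$, or $\alpha\beta\ge d$.

The lower bound for finite $r$ uses designs with gaps and regression functions with flat parts. We do not claim it under the further condition, made by \citet{DQC18}, that the gradient of $\eta$ does not vanish on the boundary. For $\beta>1$, the lower bound for $r=\infty$ does use only uniform designs and nonvanishing gradients.

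Finally, our budget pays for a whole classifier. When only a few queries are to be answered, a vote on each query can be cheaper. It would be interesting to find the rate as a function of the number of queries.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Assumptions (A1)--(A4)}\label{app:ass}
Distances and balls $B(x,t)$ are in the supremum norm. Put $q=\lceil\beta\rceil-1$.

(A1) On $[0,1]^d$, the partial derivatives of $g$ up to order $q$ exist and are bounded by $L$. Those of order $q$ are $(\beta-q)$-H\"older with constant $L$.

(A2) $\bar P(|g|\le t)\le Lt^\alpha$ for all $t>0$.

(A3) $\bar P$ has a density bounded by $L$, and $\bar P(B(x,t))\ge t^d/L$ for all $x$ in its support and $0<t\le1$.

(A4) $\alpha,\beta>0$ and $\alpha\beta<d$. Either $\beta\le1$ or $\alpha=1$. The constant $L$ is at least some $L_0(d,\alpha,\beta)$.

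As in \citet{CD14}, the event in (A2) includes the level set $\{g=0\}$. The upper bound uses this.

In the proofs $N$ is large and $\Lambda=\lambda^A$. The exponent $A$ is chosen last, and constants written $C$ do not depend on it. We often use $\ba\le\alpha<\kappa$, and the fact that $F$ is a continuous piecewise power function with exponents $-\kappa$, $-2-2\kappa$ and $-2-\kappa$. The pieces meet at $\delta_0$ and $n^{-1/\kappa}$. Hence, for $t\ge1$ and $t\delta\le1$,
\begin{equation}\label{eq:slope}
t^\kappa\le\frac{F(\delta)}{F(t\delta)}\le t^{2+2\kappa},\qquad\text{and}\qquad
\frac{F(\delta)}{F(t\delta)}\ge t^{2+\kappa}\ \text{ if }t\delta\le\delta_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:up}}
By Lemma~\ref{lem:rec}(iii), we may replace $T$ by $T\wedge N$ and then $r$ by $r\wedge r_0$, where $r_0\le C\log\lambda$. If $\Lambda(\delta_r\vee\delta_*)>1$, a constant classifier satisfies the bound, so assume the opposite. Take $A\ge\max\{1,4/(\kappa-\alpha)\}$ and put $m=i_r$. Since $a_i\ge\Lambda\delta_*$ for $i\le m$, we have $s_i\le s$. There are at most $C\lambda$ scales and $2N$ cubes in all.

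\medskip\noindent\emph{Step 1: A good event.}
Consider the pilot fits, and the fits that would be obtained if every member of each panel reported. Let $\mathcal E$ be the event that each of these fits, on a cube of scale $i$ that meets the support, is within $C_2a_i$ of $g$ on that cube. These fits use independent draws from $P$ chosen without looking at the data, and rounding changes each sum by at most one. So Lemma~\ref{lem:fit} and a union bound give $\PP(\mathcal E^c)\le N^{-7}$.

On $\mathcal E$, each pilot is within $b_0$ of $g$ on the support. Indeed, its scale has $a_i\le2^\beta(C_1\lambda)^{1/(2+\kappa)}\delta_0\le2^\beta\Lambda\delta_0$. If it has no scale, then $n<C_1\lambda$ and $b_0\ge1$.

\medskip\noindent\emph{Step 2: The regret.}
We claim that on $\mathcal E$, after scale $i$, every support point $x$ satisfies the following.
\begin{itemize}
\item[(a)] If $x$ is undecided, then $|\hg(x)-g(x)|\le C_2a_i$ and $|g(x)|\le4C_2a_i$.
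\item[(b)] If $x$ is decided, then $|\hg(x)-g(x)|\le|g(x)|/2$.
\end{itemize}
Let $i$ belong to round $k$, and assume the claim at all earlier scales. The guide of round $k$ then satisfies
\begin{equation}\label{eq:guide}
|G-g|\le|g|/2+b_{k-1}\quad\text{on the support.}
\end{equation}
For $k=1$ this is Step 1. For $k>1$, we have $a_{i_{k-1}+1}\ge a_i\ge\Lambda\delta_*$, so the maximality of $i_{k-1}$ gives $a_{i_{k-1}+1}<\Lambda\delta_{k-1}$. If $i_{k-1}\ge0$, then $C_2a_{i_{k-1}}\le b_{k-1}$ and the claim at scale $i_{k-1}$ gives \eqref{eq:guide}. If $i_{k-1}=-1$, then $G=0$ and $b_{k-1}\ge1$.

Suppose that a cube $Q$ of scale $i$ contains a support point that is still undecided. By (a) at scale $i-1$ and (A1), we have $|g|\le Ch_i^{\beta\wedge1}$ on $Q^*$. This is trivial for $i=0$. By \eqref{eq:guide}, if $C_3$ is large enough, every panel member with a point in $Q^*$ reports. The other members have zero sums. So the center computes the complete fit of Step 1, which is within $C_2a_i$ of $g$ on $Q$. Comparing it with the threshold $3C_2a_i$ gives (a) and (b).

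On $\mathcal E$, therefore, the output can be wrong at a support point only if $|g|\le4C_2a_m$ there. By (A2), the regret is at most $Ca_m^{1+\alpha}+N^{-7}$. Since $a_m\le2^\beta\Lambda(\delta_r\vee\delta_*)$ and $\delta_*^{1+\alpha}\ge1/N$, this is the stated bound.

\medskip\noindent\emph{Step 3: The cost.}
Fix a scale $i$ of round $k$, and put $w=b_{k-1}+h_i^{\beta\wedge1}$. Let $\mathcal A$ be the set of cubes $Q$ of scale $i$ for which $Q^*$ contains a support point with $|g|\le(4+2C_3)w$. By \eqref{eq:guide}, only these cubes are reported on $\mathcal E$.

For $Q\in\mathcal A$, both $Q^*$ and the ball of radius $h_i$ about that support point lie in $\{|g|\le Cw\}$. These sets have bounded overlap, and each ball has mass at least $h_i^d/L$. By (A2),
\[
|\mathcal A|\le Cw^\alpha h_i^{-d},\qquad\sum_{Q\in\mathcal A}\bar P(Q^*)\le Cw^\alpha .
\]
The expected number of reports at this scale on $\mathcal E$ is thus at most
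\[
s_i\sum_{Q\in\mathcal A}\min\{1,n\bar P(Q^*)\}\le C\lambda w^\alpha F(a_i)
\le C\lambda\big\{(\Lambda\delta_{k-1})^\alpha+a_i^{\ba}\big\}F(a_i)\le C\lambda\Lambda^{\alpha-\kappa}T .
\]
The last step uses $a_i\ge\Lambda\delta_k\ge\Lambda\delta_\infty$, \eqref{eq:rec} and \eqref{eq:slope}.

A report has at most $C\lambda$ bits. The algorithm never sends more than $CN\lambda^2$ bits, because a point lies in at most $3^d$ sets $Q^*$ per scale. The expected cost is therefore at most $C\lambda^3\Lambda^{\alpha-\kappa}T+1+r$. Since $T\ge\delta_\infty^{\ba-\kappa}\ge\Lambda^{\kappa-\ba}\ge\lambda^4$, this is at most $T$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:low}}
Fix a $(T,r)$-protocol. Step 1 constructs the distributions, and Step 2 collects information inequalities. Step 3 proves the bound for unrestricted interaction. Step 4 treats finite $r$.

\medskip\noindent\emph{Step 1: Two families of distributions.}
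Let $K$ be the least odd integer with $K^{\min\{1,\beta,\alpha\beta,d-\alpha\beta\}}\ge\lambda^2$, so that $K\le\lambda^C$. In this proof we redefine
\[
h_i=K^{-i},\qquad a_i=K^{-\beta(i+3)} .
\]
A cube of level $i$ is a cell of the grid of mesh $h_i$. It has $K^d$ children of level $i+1$. Its \emph{core} is the union of the $(K-2)^d$ children that do not touch its boundary. Fix an integer $J$ with $J(d-\alpha\beta)\ge3\alpha\beta$.

For $\delta\in[\delta_*,1]$, let ${\rm lev}(\delta)$ be the least $i$ with $a_i\le\delta/\Lambda$. If $A$ is large, then
\begin{equation}\label{eq:lev}
J<{\rm lev}(\delta)\le\lambda,\qquad K^{-\beta}\delta/\Lambda<a_{{\rm lev}(\delta)}\le\delta/\Lambda .
\end{equation}
The last level $m$ of the construction will be of this form.

For a cube $Q$ of level $i$, take a smooth function $\chi_Q$ with values in $[0,1]$. It equals one on the core, is supported in the interior of $Q$, and has derivatives of order $l\le q+1$ bounded by $Ch_{i+1}^{-l}$. Any combination of the $\chi_Q$ of level $i$ with coefficients bounded by $2a_{i-1}$ has H\"older norm at most $Ca_{i-1}h_{i+1}^{-\beta}=CK^{-\beta}\le C\lambda^{-2}$.

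\emph{The tree family.} Put $p=\lfloor K^{d-\alpha\beta}\rfloor$ and $D=(K-2)^d-p+1$. Let $S_J$ consist of the cube $[0,h_J]^d$. For $J\le i<m$, each cube of $S_i$ independently selects $p$ of the children in its core, uniformly at random. The selected cubes form $S_{i+1}$. Give the cubes of $S_m$ independent uniform signs $\sigma_Q$, and set
\[
g(x)=a_J+\frac1{4d}\sum_{l=1}^d(x_l-h_J)_+^\beta
-\sum_{i=J+1}^{m-1}\sum_{Q\in S_i}(a_{i-1}-a_i)\chi_Q(x)
-\sum_{Q\in S_m}(a_{m-1}-\sigma_Qa_m)\chi_Q(x).
\]
Following the use of gaps by \citet{AT07}, let $\bar P$ be uniform on the union of the cores of \emph{all} cubes of level $m$. This design does not depend on the tree.

The function $g$ satisfies (A1) and $|g|\le1/2$. For $J<i\le m$, we have $|g|\le a_{i-1}$ on the cubes of $S_i$ and $g\ge a_{i-1}$ outside them. On the core of $Q\in S_m$ we have $g=\sigma_Qa_m$.

To check (A2), note that $|g|\ge a_m$ on the support. If $a_i\le t<a_{i-1}$ with $J<i\le m$, the set $\{|g|\le t\}$ lies in the cubes of $S_i$. Their mass is
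\[
p^{i-J}h_i^d\le K^{-\alpha\beta i-J(d-\alpha\beta)}\le a_i^\alpha\le t^\alpha .
\]
If $a_J\le t\le1$, the set lies in $[0,h_J+(4dt)^{1/\beta}]^d$, whose mass is at most $C(a_J^\alpha+t^\kappa)\le Ct^\alpha$.

For (A3), the density lies between $1$ and $2$ on the support. The support is a product of sets that fill at least half of every grid interval. Considering $t\le4h_m$ and $t>4h_m$ separately gives $\bar P(B(x,t))\ge(t/8)^d$.

Finally, $p\ge K^{d-\alpha\beta}(1-\lambda^{-2})$ and $D\ge K^d(1-C\lambda^{-2})$. There are at most $\lambda$ levels, so for $J\le i\le i'\le m$,
\begin{equation}\label{eq:count}
p^{i-J}D^{i'-i}\ge\tfrac12K^{(d-\alpha\beta)(i-J)+d(i'-i)}\ge\lambda^{-C}a_i^\alpha a_{i'}^{-\kappa}.
\end{equation}

\emph{The flat family.} This is used only for $\beta>1$ and $\alpha=1$. A flat boundary serves the same purpose in \citet{LCK17}. Let $\bar P$ be uniform on $[0,1]^d$. Let $S_m$ consist of the $K^{m(d-1)}$ cubes of level $m$ centered on $\{x_d=1/2\}$. With independent uniform signs, set
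\[
g(x)=\tfrac12(x_d-\tfrac12)+a_m\sum_{Q\in S_m}\sigma_Q\chi_Q(x).
\]
Then $|g|\le1/2$ and $\partial g/\partial x_d\ge1/4$, so (A1)--(A3) hold.

In both families, each $Q\in S_m$ contains a set on which $\sigma_Qg\ge a_m/2$. These sets have equal masses, with total at least $\lambda^{-C}a_m^\alpha$. For the tree they are the cores, by \eqref{eq:count} with $i=i'=m$. For the flat family they are the parts of the cores where $|x_d-1/2|\le a_m$.

Draw a \emph{tagged} cube $Q_m$ uniformly from $S_m$. Let $\omega$ collect all covariates and all private and shared randomness, and let $\Pi$ be the transcript. Let $\mathfrak p$ be the least error probability in guessing $\sigma_{Q_m}$ from $(\omega,\Pi,S_m,Q_m)$. The value of $\widehat\phi$ at a random point of the set just described is one such guess. Averaging over the family gives
\begin{equation}\label{eq:assouad}
\sup_{P\in\mathcal P}{\rm Regret}(\widehat\phi)\ge\lambda^{-C}a_m^{1+\alpha}\,\mathfrak p .
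\end{equation}

\medskip\noindent\emph{Step 2: Information inequalities.}
We condition on $\omega$, which is independent of $g$ and of the tag. The protocol is then a deterministic function of $N$ independent labels. Write $Y_j$ for the labels of machine $j$, and $Y_{j,Q}$ for those whose covariates lie in $Q$. Write $P_f$ for the law of the labels when $2\eta-1=f$. Write $P_{f[j\leftarrow f']}$ when machine $j$ uses $f'$ and the others use $f$. A superscript denotes the law of a function of the labels. Information is measured in nats.

A transcript of cost $l$ is a word of length $l$ in an alphabet of $2s+1$ symbols: a sender with a bit, or the end of a round. Compare its law with the subprobability weights $2^{-l-1}(2s+1)^{-l}$. For every member $g$ of either family, this gives
\begin{equation}\label{eq:entropy}
\E_\omega H_g(\Pi)\le T\log(8s+4)\le2\lambda T .
\end{equation}
The same holds for mixtures of members. We also use the direct sum inequality: for independent $V_1,\ldots,V_l$ and any discrete $Z$,
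\begin{equation}\label{eq:ds}
\textstyle\sum_vI(V_v;Z)\le I(V_1,\ldots,V_l;Z)\le H(Z).
\end{equation}

Let $\Omega$ be the event that each machine has at most $C(nh_i^d+\lambda)$ points in each cube of each level $i\le m$. There are at most $N^2$ such cubes, so Chernoff's bound gives $\PP(\Omega^c)\le1/N$. We write $\E_\Omega$ for expectation restricted to $\Omega$.

Let $Q$ have level $i\le m$, with $a_i\le\delta_0/\Lambda$. Call $f$ and $f'$ \emph{neighbors at $Q$} if they are bounded by $1/2$, agree outside $Q$, and differ by at most $2a_{i-1}$ on $Q$. Their log likelihood ratio for $Y_{j,Q}$ is a sum of independent terms, one per point. Each term is bounded by $Ca_{i-1}$, and has mean at most $Ca_{i-1}^2$ in absolute value under either law. On $\Omega$, Hoeffding's inequality bounds the absolute value of the sum by $C(v+\sqrt v)$, where $v=\lambda a_{i-1}^2(nh_i^d+\lambda)$, outside a set of probability $N^{-20}$ under either law.

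For $a\le\delta_0$ we have $1/\{a^\kappa F(a)\}=a^2\max\{1,na^\kappa\}$, which is at most $\Lambda^{-2}$ when $a\le\delta_0/\Lambda$. So, for $A$ large, the two laws of $Y_{j,Q}$ satisfy the assumptions of Lemma~\ref{lem:two} with $\varepsilon=\varepsilon_i$, where
\begin{equation}\label{eq:eps}
\varepsilon_i^2=\frac{\lambda^C}{a_i^\kappa F(a_i)}\le\frac{\lambda^C}{\Lambda^2}\le\lambda^{-2}.
\end{equation}

Let $\Pi_t$ be the transcript of the first $t$ rounds. By induction on $t$, each event $\{\Pi_t=\pi\}$ is a product set $\bigcap_j\{Y_j\in A_j(\pi)\}$. Hence
\begin{equation}\label{eq:rect}
P_f(\pi)=\prod_{j=1}^sq_j^f(\pi),\qquad q_j^f(\pi)=P_f\{Y_j\in A_j(\pi)\}.
\end{equation}
Let $Z$ be the transcript up to a stopping time, possibly the whole transcript. Let $f,f'$ be neighbors at $Q$. By \eqref{eq:rect}, on $\Omega$,
\begin{equation}\label{eq:KL}
\KL(P_f^Z\,\|\,P_{f'}^Z)=\sum_j\KL\big(P_f^Z\,\big\|\,P_{f[j\leftarrow f']}^Z\big)
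\le C\varepsilon_i^2\sum_jI_f(Y_{j,Q};Z)+N^{-9}.
\end{equation}
The equality holds because both sides equal $\sum_j\E_f\log(q_j^f/q_j^{f'})$. In the $j$-th term, two laws of $Y_{j,Q}$ pass through the same channel to $Z$, so Lemma~\ref{lem:two}(b) gives the inequality.

Finally, let $\tilde g$ be $g$ with the sign of $Q_m$ redrawn independently. Under $\tilde g$, every guess of the original sign errs with probability $1/2$. Therefore
\begin{equation}\label{eq:p}
\mathfrak p\ge\tfrac12-\E_\Omega\TV(P_g^\Pi,P_{\tilde g}^\Pi)-1/N .
\end{equation}

\medskip\noindent\emph{Step 3: Any number of rounds.}
Let $\delta=\delta_\infty\vee\delta_*$ and $m={\rm lev}(\delta)$. Use the tree family if $\beta\le1$ and the flat family if $\beta>1$. In both cases
\[
|S_m|\ge\lambda^{-C}a_m^{\ba-\kappa}.
\]
We show that $\mathfrak p\ge1/4$ when $A$ is large. There are three cases.

If $\delta=\delta_*$, then the divergence between $P_g$ and $P_{\tilde g}$ on all the labels has expectation at most $CNh_m^da_m^2\le\lambda^C\Lambda^{-2-\kappa}$. Apply Pinsker's inequality and \eqref{eq:p}.

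If $\delta=\delta_\infty\ge\delta_0$, then $T=\delta^{\ba-\kappa}$. Given $S_m$, the signs are independent. By \eqref{eq:entropy} and \eqref{eq:ds},
\[
I(\sigma_{Q_m};\Pi\mid\omega,S_m,Q_m)\le2\lambda T/|S_m|\le\lambda^C\Lambda^{\ba-\kappa}.
\]
Apply Fano's inequality.

If $\delta=\delta_\infty<\delta_0$, then $g$ and $\tilde g$ are neighbors at $Q_m$. Given $g$, the tag is uniform on $S_m$, and the blocks $Y_{j,Q}$ are independent. By \eqref{eq:entropy}--\eqref{eq:eps}, \eqref{eq:KL} and \eqref{eq:slope},
\[
\E_\Omega\KL(P_g^\Pi\,\|\,P_{\tilde g}^\Pi)\le\frac{C\varepsilon_m^2\lambda T}{|S_m|}+N^{-9}
\le\frac{\lambda^CT}{a_m^{\ba}F(a_m)}+N^{-9}\le\frac{\lambda^C}{\Lambda^2}+N^{-9}.
\]
Apply Pinsker's inequality and \eqref{eq:p}.

With \eqref{eq:lev} and \eqref{eq:assouad}, this proves the theorem whenever $\delta_r\le\max\{2\delta_\infty,\delta_*\}$.

\medskip\noindent\emph{Step 4: Eliminating rounds.}
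Suppose now that $\delta_r>\max\{2\delta_\infty,\delta_*\}$. By Lemma~\ref{lem:rec}, we have $r\le C\log\lambda$, the sequence $\delta_0,\ldots,\delta_r$ is nonincreasing, and
\begin{equation}\label{eq:equal}
\delta_{k-1}^\alpha F(\delta_k)=T,\qquad k=1,\ldots,r .
\end{equation}
Use the tree family. Put $i_k={\rm lev}(\delta_k)$ for $0\le k\le r$, and $m=i_r$. Let $Q_l\in S_l$ be the ancestor of the tagged cube at level $l$. We identify $g$ with its tree and signs.

Let $\tilde g_k$ be obtained from $g$ by independently redrawing the subtree below $Q_{i_k}$ together with its signs. Then $\tilde g_k$ has the same law as $g$, and the two are neighbors at $Q_{i_k}$. Given $\tilde g_k$, the cube $Q_{i_k}$ is uniform on $S_{i_k}$. Also $\tilde g_r=\tilde g$. Define
\[
\Delta_k=\E_\Omega\TV\big(P_g^{\Pi_k},P_{\tilde g_k}^{\Pi_k}\big),\qquad\Delta_0=0 .
\]
We prove that
\begin{equation}\label{eq:ind}
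\Delta_k\le2\Delta_{k-1}+\lambda^C/\Lambda .
\end{equation}
Fix $k\ge1$, and write $i=i_{k-1}$, $i'=i_k$, $g'=\tilde g_{k-1}$ and $g''=\tilde g_k$.

\emph{(a) A stopping rule.} Fix $\omega\in\Omega$, the tag and the three functions. Call a partial transcript $\pi$ \emph{bad} if
\[
P_g(\pi)>2P_{g'}(\pi),\qquad\text{or}\qquad q_j^{g'}(\pi)>2q_j^g(\pi)\ \text{ for some }j .
\]
Let $\tau$ be the first $t<k$ at which $\Pi_t$ is bad, and $\tau=k$ if there is none.

Let $B$ be the event that the first condition holds for some $t<k$. Splitting $B$ according to the first such $t$ gives $P_{g'}(B)\le P_g(B)/2$. Hence $P_g(B)\le2\TV(P_g^{\Pi_{k-1}},P_{g'}^{\Pi_{k-1}})$. By \eqref{eq:rect} and Lemma~\ref{lem:two}(c), the second condition has $P_g$-probability at most $N^{-10}$ for each $j$ and $t$. Therefore
\[
\E_\Omega P_g(\tau<k)\le2\Delta_{k-1}+N^{-8}.
\]
On $\{\tau=k\}$ we have $\Pi_\tau=\Pi_k$. So
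\[
\TV(P_g^{\Pi_k},P_{g''}^{\Pi_k})\le P_g(\tau<k)+\TV(P_g^{\Pi_\tau},P_{g''}^{\Pi_\tau}).
\]
By Pinsker's inequality, Jensen's inequality and \eqref{eq:KL},
\begin{equation}\label{eq:a}
\Delta_k\le2\Delta_{k-1}+N^{-8}+\Big\{C\varepsilon_{i'}^2\sum_j\E_\Omega I_g(Y_{j,Q_{i'}};\Pi_\tau)+N^{-9}\Big\}^{1/2}.
\end{equation}

\emph{(b) Changing the law of the other machines.} For a function $f$ and a cube $Q$, put
\[
\Phi_j(f,Q)=I_{g'[j\leftarrow f]}(Y_{j,Q};\Pi_k).
\]
By the chain rule,
\[
I_g(Y_{j,Q};\Pi_\tau)=\sum_{t<k}\sum_\pi P_g(\pi)\,I_g(Y_{j,Q};\Pi_{t+1}\mid\Pi_t=\pi),
\]
where $\pi$ runs over the transcripts of $t$ rounds that are not bad and have no bad prefix.

Given $\Pi_t=\pi$, the machines are still independent, by \eqref{eq:rect}. They speak simultaneously. So the conditional information above is the information that the next message of machine $j$ carries about $Y_{j,Q}$, given $Y_j\in A_j(\pi)$. It does not depend on the law of the other machines. Since $\pi$ is not bad,
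\[
P_g(\pi)\le2P_{g'}(\pi)=2\,\frac{q_j^{g'}(\pi)}{q_j^g(\pi)}\,P_{g'[j\leftarrow g]}(\pi)\le4P_{g'[j\leftarrow g]}(\pi).
\]
Comparing with the chain rule for $\Phi_j(g,Q)$, whose terms are nonnegative, gives
\begin{equation}\label{eq:b}
I_g(Y_{j,Q_{i'}};\Pi_\tau)\le4\Phi_j(g,Q_{i'}).
\end{equation}

\emph{(c) Changing the law of machine $j$, one level at a time.} For $i<l\le i'$, let $g^{(l)}$ be $g$ with the terms of $Q_l$ and of its descendants deleted. Thus $g^{(l)}=a_{l-1}$ on $Q_l$, as on an unselected child in the core of $Q_{l-1}$. Put $g^{(i)}=g'$.

The functions $g$ and $g^{(i')}$ are neighbors at $Q_{i'}$. For $i\le l<i'$, the functions $g^{(l+1)}$ and $g^{(l)}$ are neighbors at $Q_l$. Passing between neighbors at $Q$ changes the law of $Y_{j,Q}$, but not the channel from $Y_{j,Q}$ to $\Pi_k$. By Lemma~\ref{lem:two}(a) and \eqref{eq:eps}, on $\Omega$,
\begin{align}
\Phi_j(g,Q_{i'})&\le e^{1/\lambda}\Phi_j(g^{(i')},Q_{i'})+N^{-10},\label{eq:c1}\\
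\Phi_j(g^{(l+1)},Q_l)&\le e^{1/\lambda}\Phi_j(g^{(l)},Q_l)+N^{-10}.\label{eq:c2}
\end{align}

Next condition on $\omega$, $g'$, $Q_l$ and the pruned tree $g^{(l+1)}$, where $i\le l<i'$. Selecting $p$ children and tagging one is the same as selecting $p-1$ and then drawing the tagged child among the remaining $D$. The function $g'$ says nothing more about this draw, because its subtree below $Q_i$ is independent of that of $g$. So $Q_{l+1}$ is conditionally uniform on $D$ disjoint subcubes of $Q_l$, while the law $P_{g'[j\leftarrow g^{(l+1)}]}$ is fixed. By \eqref{eq:ds},
\begin{equation}\label{eq:c3}
\E_\Omega\Phi_j(g^{(l+1)},Q_{l+1})\le D^{-1}\,\E_\Omega\Phi_j(g^{(l+1)},Q_l).
\end{equation}

Apply \eqref{eq:c1}, and then \eqref{eq:c3} and \eqref{eq:c2} in turn for $l=i'-1,\ldots,i$. At most $\lambda$ factors $e^{1/\lambda}$ appear, so
\[
\sum_j\E_\Omega\Phi_j(g,Q_{i'})\le\frac{e}{D^{i'-i}}\sum_j\E_\Omega I_{g'}(Y_{j,Q_i};\Pi_k)+N^{-8}.
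\]
On the right, all machines use $g'$, which belongs to the family. Given $g'$, the cube $Q_i$ is uniform on the $p^{i-J}$ cubes of $S_i$. By \eqref{eq:entropy} and \eqref{eq:ds}, the sum on the right is at most $2\lambda T/p^{i-J}$.

\emph{(d) Conclusion.} Combine this with \eqref{eq:b}, \eqref{eq:count} and \eqref{eq:eps}. The expression in braces in \eqref{eq:a} is at most
\[
\frac{\lambda^CT}{a_i^\alpha F(a_{i'})}+N^{-7}.
\]
By \eqref{eq:lev}, \eqref{eq:slope} and \eqref{eq:equal},
\[
a_i^\alpha F(a_{i'})\ge K^{-\alpha\beta}\Lambda^{2+\kappa-\alpha}\,\delta_{k-1}^\alpha F(\delta_k)\ge\lambda^{-C}\Lambda^2T .
\]
This proves \eqref{eq:ind}. Since $r\le C\log\lambda$, we obtain $\Delta_r\le2^r\lambda^C/\Lambda\le1/8$ for $A$ large. Then \eqref{eq:p} gives $\mathfrak p\ge1/4$, and \eqref{eq:lev} and \eqref{eq:assouad} give the theorem. The whole argument was conditional on $\omega$, so it also applies when the covariates are public. \hfill$\blacksquare$

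\subsection{Proof of Corollaries \ref{cor:1} and \ref{cor:2}}
By \eqref{eq:rec}, $T_\infty^*=\delta_*^{\ba}F(\delta_*)$ and $T_1^*=\max\{\delta_*^{\ba},\delta_0^\alpha\}F(\delta_*)$.

Let $\beta\le1$. If $s=1$, then $\delta_0=\delta_*$ and $T_r^*=T_\infty^*$. Let $s>1$ and $T=T_r^*$, so that $\delta_r=\delta_*<\delta_0$ by continuity. Since $\ba=\alpha$, the inequality $\delta_{k-1}>\delta_\infty$ implies $\delta_k>\delta_\infty$. Hence \eqref{eq:equal} holds. Put $z_k=\log(\delta_k/\delta_*)$ and $E=\log(T_r^*/T_\infty^*)$. Then
\[
\alpha z_{k-1}=E+\log\{F(\delta_*)/F(\delta_k)\},\qquad z_r=0,\qquad z_0=\frac{\log s}{2+\kappa}.
\]
By \eqref{eq:slope}, the logarithm in the first equation lies between $(2+\kappa)z_k$ and $(2+2\kappa)z_k$. Iterating backward gives $\alpha z_0=E(1+u+\cdots+u^{r-1})$ for some $u$ between $(2+\kappa)/\alpha$ and $(2+2\kappa)/\alpha$. If $s\le N^{2/(2+\kappa)}$, then $\delta_*\ge n^{-1/\kappa}$ and $F$ has exponent $-2-2\kappa$ on $[\delta_*,\delta_0]$. If $n=1$, its exponent is $-2-\kappa$. This proves Corollary~\ref{cor:1}.

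Let $\beta=2$ and $\alpha=1$, so that $\ba=1/2$ and $\kappa>1$. By \eqref{eq:slope},
\[
F(\delta_\infty^{1/2})\le\delta_\infty^{\kappa/2}F(\delta_\infty)\le T .
\]
Hence $\delta_1\le\delta_\infty^{1/2}$. Then $\delta_1F(\delta_\infty)\le T$, which gives $\delta_2=\delta_\infty$. The formulas in Corollary~\ref{cor:2} follow from $\delta_*^{1/2}=N^{-1/(d+4)}$ and $\delta_0/\delta_*^{1/2}=(s^2/N)^{1/(d+4)}$. \hfill$\blacksquare$

\subsection{Lemmas}

\begin{lemma}\label{lem:rec}
The recursion \eqref{eq:rec} has the following properties.
\begin{itemize}
\item[(i)] If $\delta_\infty\ge\delta_0$, then $\delta_k=\delta_\infty$ for all $k\ge1$. Otherwise $\delta_0\ge\delta_1\ge\cdots\ge\delta_\infty$.
\item[(ii)] If $r\ge1$ and $\delta_r>\delta_\infty$, then $\delta_{k-1}^\alpha F(\delta_k)=T$ for $1\le k\le r$.
\item[(iii)] If $T\ge N$, then $\delta_1\le\delta_*$. If $T\le N$, then $\delta_{r_0}\le2\delta_\infty$ for some $1\le r_0\le C\log\lambda$.
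\item[(iv)] For $1\le r\le\infty$, $\delta_r$ is continuous in $T$. If $1\le t\le T$, replacing $T$ by $T/t$ multiplies $\delta_r$ by at least $t^{1/(2+2\kappa)}$.
\end{itemize}
\end{lemma}

\noindent Proof of Lemma~\ref{lem:rec}: If $\delta_{k-1}\le\delta_\infty$, then $\delta_{k-1}^\alpha F(\delta_\infty)\le\delta_\infty^{\ba}F(\delta_\infty)=T$, so $\delta_k=\delta_\infty$. If $\delta_{k-1}\ge\delta_\infty$, then $\delta_{k-1}^\alpha F(\delta_{k-1})\le T$, because $\delta^{\ba}F(\delta)$ is decreasing. So $\delta_k\le\delta_{k-1}$. This gives (i), and (ii) follows from the continuity of $F$.

The first part of (iii) holds because $F(\delta_*)\le N$. For the second, suppose that $\delta_k>\delta_\infty$. By (ii) and \eqref{eq:slope},
\[
(\delta_k/\delta_\infty)^{2+\kappa}\le F(\delta_\infty)/F(\delta_k)=\delta_{k-1}^\alpha/\delta_\infty^{\ba}\le(\delta_{k-1}/\delta_\infty)^\alpha .
\]
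So $\log(\delta_k/\delta_\infty)$ contracts by the factor $\alpha/(2+\kappa)<1$. It starts below $\lambda/(\kappa-\ba)$, since $\delta_\infty^{\ba-\kappa}\le T\le N$.

For (iv), write $\delta_k=\max\{\delta_\infty,F^{-1}(T/\delta_{k-1}^\alpha)\}$. Both $\delta_\infty$ and $F^{-1}$ are continuous. By \eqref{eq:slope}, each grows by a factor of at least $t^{1/(2+2\kappa)}$ when its argument is divided by $t$. Induction on $k$ completes the proof. \hfill$\blacksquare$

\begin{lemma}\label{lem:fit}
There are constants $C_1,C_2\ge1$ with the following property. Let $P\in\mathcal P$, and let $Q$ be a dyadic cube of side $h=a^{1/\beta}$ that meets the support. Take $M\ge C_1\lambda a^{-2-\kappa}$ independent draws from $P$. With probability at least $1-N^{-10}$, the local fit is within $C_2a$ of $g$ on $Q$. This holds simultaneously for all perturbations of the entries of \eqref{eq:sums} by at most one.
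\end{lemma}

\noindent Proof of Lemma~\ref{lem:fit}: This is the usual local polynomial argument; compare \citet{AT07}. By (A3), $h^d/L\le\bar P(Q^*)\le3^dLh^d$. The zero set of a nonzero polynomial is null. By compactness of the unit sphere, there is thus an $\epsilon>0$ such that, for every unit vector $v$, the set $\{x\in Q^*:|v^\top U(x)|\le\epsilon\}$ has volume at most $h^d/(2L^2)$. Its mass is then at most $h^d/(2L)$. So $\E[UU^\top\ind{X\in Q^*}]$ has least eigenvalue at least $ch^d$.

Let $\vartheta^\top U$ be the Taylor polynomial of $g$ at $x_Q$. Then $\|\vartheta\|\le C$, and $|g-\vartheta^\top U|\le Ca$ on $Q^*$. Let $V$ and $v$ be the matrix and the vector in \eqref{eq:sums}. The mean of $v-V\vartheta$ has norm at most $CMh^da$. By Bernstein's inequality, with the stated probability, all entries of $V$ and of $v-V\vartheta$ are within $C(Mh^d\lambda)^{1/2}\le CC_1^{-1/2}Mh^da$ of their means. The perturbations add at most $C$, which is of no larger order. For $C_1$ large, the perturbed $V$ has least singular value at least $cMh^d/2$. Hence $\|V^{-1}v-\vartheta\|\le Ca$. \hfill$\blacksquare$

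\begin{lemma}\label{lem:two}
Let $\mu,\nu$ be positive laws on $\{0,1\}^l$ with $l\le N$ and $\nu/\mu\ge3^{-N}$. Let $\varepsilon\le1/2$, and suppose that the complement of $E=\{|\log(\nu/\mu)|\le\varepsilon\}$ has probability at most $N^{-20}$ under both laws. Let $W$ be a channel with finite output $Z$, and let $I_\mu,I_\nu$ be the mutual informations between its input and output. For large $N$,
\begin{itemize}
\item[(a)] $I_\mu\le e^\varepsilon I_\nu+N^{-10}$;
\item[(b)] $\KL(\mu W\,\|\,\nu W)\le36\varepsilon^2I_\mu+N^{-10}$;
\item[(c)] the set $\{z:\nu W(z)>2\mu W(z)\}$ has $\mu W$-probability at most $N^{-10}$.
\end{itemize}
\end{lemma}

\noindent Proof of Lemma~\ref{lem:two}: Conditioning on the indicator of $E$ gives
\[
I_\mu\le H(\mathbf 1_E)+\mu(E)I_{\mu(\cdot\mid E)}+\mu(E^c)N\log2 .
\]
The law $\nu$ is a mixture in which $\mu(\cdot\mid E)$ has weight $e^{-\varepsilon}\mu(E)$. Mutual information is nonnegative and concave in the input law, so $I_\nu\ge e^{-\varepsilon}\mu(E)I_{\mu(\cdot\mid E)}$. This proves (a).

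For the rest, take expectations under $\mu$. Let $f=\nu/\mu$, and let $\bar f$ be $f$ clipped to $[e^{-\varepsilon},e^\varepsilon]$. Put $u=\E[f\mid Z]=\nu W(Z)/\mu W(Z)$ and $\bar u=\E[\bar f\mid Z]$. Then $\bar u\in[0.6,1.65]$ and
\[
\E|u-\bar u|\le\E|f-\bar f|\le3N^{-20}.
\]
Markov's inequality gives (c).

Since $\E u=1$, the divergence in (b) equals $\E[u-1-\log u]$. We have
\[
u-1-\log u\le4(\bar u-1)^2+20N|u-\bar u| .
\]
Indeed, for $u\in[1/2,2]$ the left side is at most $2(u-1)^2$. For $u>2$ it is at most $u\le6(u-\bar u)$. For $u<1/2$ it is at most $N\log3$, while $|u-\bar u|\ge0.1$.

The range of $\bar f$ has length at most $3\varepsilon$. Pinsker's inequality, applied to the conditional law of the input given $Z$, yields $\E(\bar u-\E\bar f)^2\le\frac92\varepsilon^2I_\mu$. Together with $|\E\bar f-1|\le3N^{-20}$, this proves (b). \hfill$\blacksquare$

\end{document}
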